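\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Floer homology and arbitrary surface decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K31; 57R58}
\keywords{Sutured manifold; Floer homology; Surface decomposition}

\begin{abstract}
Juh\'asz's decomposition formula for sutured Floer homology applies to surfaces that have no closed components and whose boundary is in a special position. We prove the formula for every decomposing surface without torus components. It holds over $\Z$ if the surface is open, and over $\F$ in general. In particular, whenever a decomposition takes one balanced sutured manifold to another, the Floer homology of the second is a direct summand of that of the first.

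No such formula exists for tori. We show instead that a normalized rank of twisted Floer homology, defined also for closed and unbalanced manifolds, does not increase under any decomposition. This includes decompositions along null-homologous tori, and gives lower bounds on $\widehat{HF}$ of rational homology spheres.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ju08} Juh\'asz determined how the sutured Floer homology of a balanced sutured manifold $(M,\gamma)$ changes under decomposition along a \emph{nice} surface $S$. This means that $S$ is open, and that in each component of $R(\gamma)$ the closed curves of $\partial S$ are parallel, coherently oriented and boundary-coherent. The surfaces of Gabai's theory \cite{Ga83} need not be nice. Here we treat all of them. Two definitions are needed to state the results.

\begin{defn}
Following \cite{Ju08}, a $\mathrm{Spin}^c$ structure is \emph{outer} for $S$ if it is represented by a unit vector field that nowhere equals the negative unit normal $-\nu_S$. We write $SFH_S(M,\gamma)$ for the sum of the groups $SFH(M,\gamma,\s)$ over the outer $\s$.
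\end{defn}

\begin{defn}
A component of $\partial M$ is \emph{bare} if it carries no annular suture. A simple closed curve $c\subset R(\gamma)$ is \emph{essential} if it bounds no disk in $R(\gamma)$. For such a curve, $\gamma+c$ is obtained by adding the two boundary curves of an annular neighborhood of $c$ as sutures. We define $\gamma+C$ in the same way for a family $C$ of disjoint essential curves.
\end{defn}

We use the usual convention on decomposing surfaces, as in \cite[Section 2]{Ju10}: no component of $\partial S$ bounds a disk in $R(\gamma)$, and no component of $S$ is a disk with boundary in $R(\gamma)$. We also exclude spheres, both as components of $S$ and as bare components of $\partial M$. Toral sutures are counted as components of $R_+(\gamma)$.

\begin{thm}\label{thm:formula}
Let $(M,\gamma)$ be balanced, and let $(M,\gamma)\rightsquigarrow^S(M',\gamma')$ be a decomposition in which no component of $S$ is a torus. Let $C$ consist of one essential curve on each of the $b$ bare components of $\partial M'$, taken parallel to $\partial S$ on those that are tori. Then
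$$SFH(M',\gamma'+C)\cong SFH_S(M,\gamma)^{\oplus 2^b}.$$
This holds over $\Z$ if $S$ is open, and over $\F$ in general.

In particular, if $(M,\gamma)$ and $(M',\gamma')$ are both balanced, then $SFH(M',\gamma')\cong SFH_S(M,\gamma)$ over $\Z$, with no further condition on $S$.
\end{thm}

Tori must be excluded. If $M$ is a punctured torus bundle and $S$ is the fibre, then $M'$ does not depend on the monodromy, while $SFH_S(M,\gamma)=SFH(M,\gamma)$ has unbounded rank. What survives for tori is an inequality.

\begin{defn}\label{def:rho}
For balanced $(M,\gamma)$, let $r(M,\gamma)$ be the rank of $SFH(M,\gamma)$ with generic twisted coefficients in characteristic two (see Section~\ref{sec:prelim}). For an arbitrary connected sutured manifold we define $\rho(M,\gamma)$ as follows.
\begin{itemize}
\item If $M$ is closed, $\rho$ is the rank of $\widehat{HF}(M)$ with generic twisted coefficients.
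\item If $\chi(R_+(\gamma))\ne\chi(R_-(\gamma))$, then $\rho=0$.
\item Otherwise $\rho=2^{-b}\min_C r(M,\gamma+C)$, where $C$ consists of one essential curve on each of the $b$ bare components of $\partial M$.
\end{itemize}
We extend $\rho$ multiplicatively to disjoint unions.
\end{defn}

For balanced manifolds $\rho=r\le\dim SFH(M,\gamma;\F)$, with equality if $H_2(M)=0$.

\begin{thm}\label{thm:mono}
For every decomposition $(M,\gamma)\rightsquigarrow^S(M',\gamma')$ of any sutured manifold,
$$\rho(M',\gamma')\le\rho(M,\gamma).$$
\end{thm}

The following consequence involves only untwisted groups. The intermediate manifolds need not be balanced, and the surfaces may include separating tori.

\begin{cor}\label{cor:seq}
Let $(M_0,\gamma_0)\rightsquigarrow\dots\rightsquigarrow(M_n,\gamma_n)$ be a sequence of decompositions, where $(M_n,\gamma_n)$ is balanced and $H_2(M_n)=0$. Then $\dim SFH(M_n,\gamma_n;\F)$ is at most $\dim SFH(M_0,\gamma_0;\F)$ if $(M_0,\gamma_0)$ is balanced, and at most $\dim\widehat{HF}(M_0;\F)$ if $M_0$ is closed and connected.
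\end{cor}

The convention on disks cannot simply be dropped. Cutting $D^2\times I$ along the annulus around a knotted vertical arc increases the rank. Cutting $S^3$ along $\partial N(K)$, a Seifert surface and a meridian disk would bound the top term of $\widehat{HFK}(K)$ by one.

Other proofs and extensions of Juh\'asz's formula appear in \cite{Za09,Ju10}, in \cite{Ma,AL24} with twisted coefficients, and in \cite{KM} for monopoles. They concern open surfaces with restricted boundary. Product annuli were treated in \cite[Proposition 8.10]{Ju08} and \cite{FJR}. The first of these uses a tubing argument of Ni, which we also use.

The case of closed surfaces in Theorem~\ref{thm:formula} is a counterpart of the excision theorem of Kronheimer and Mrowka \cite{KM}, which is related to Heegaard Floer theory through \cite{Le}. We borrow their idea that $S\times S^1$ is the universal case, but the proof is different and uses no gauge theory. Twisted coefficients are a standard tool for homologically essential tori \cite{AP,Ni}. They do not help with null-homologous tori, which are the main difficulty in Theorem~\ref{thm:mono}. For such tori the closest results are the splicing inequality of Hedden and Levine \cite{HL} and the rank bounds of Hanselman, Rasmussen and Watson \cite{HRW}, whose immersed curves we use.

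We do not obtain Theorem~\ref{thm:formula} over $\Z$ for closed surfaces, nor Theorem~\ref{thm:mono} with untwisted coefficients; see Question~\ref{qn}.

\section{Preliminary definitions}\label{sec:prelim}

Our terminology is that of \cite{Ju08}. We write $M(k)$ for $M$ with $k$ balls removed and one suture on each new sphere. Thus $SFH(Y(1))=\widehat{HF}(Y)$ for closed $Y$.

\begin{lem}\label{lem:ess}
Let $(M,\gamma)\rightsquigarrow^S(M',\gamma')$ be a decomposition. An essential curve in $R(\gamma)$ that is disjoint from $S$ is essential in $R(\gamma')$, and $\partial M'$ has no bare spheres.
\end{lem}

\begin{proof}
The surface $R(\gamma')$ is glued together from pieces of $R(\gamma)$ and two copies of $S$. A disk bounded by the curve, or a sphere component, meets the gluing locus in circles. If there are no circles, it lies in $R(\gamma)$ or in $S$. Otherwise an innermost circle bounds a disk in $R(\gamma)$ or in $S$. Both cases are excluded.
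\end{proof}

For a component $S_i$ of $S$, let $k_{S_i}(\s)$ be the algebraic number of points of $S_i$ where a vector field representing $\s$ equals $-\nu_S$. The proof of \cite[Lemma 3.10]{Ju08} shows that $\s$ is outer if and only if all these numbers vanish. Changing $\s$ by $h\in H_1(M)$ changes $k_{S_i}$ by $\pm h\cdot S_i$. The same proof shows that $k_{S_i}(\s)=0$ is equivalent to
\begin{equation}\label{eq:outer}
\langle c_1(\s,t),[S_i]\rangle=\chi(S_i)-\tfrac12|\partial S_i\cap s(\gamma)|
\end{equation}
in the following situation. The boundary of $S_i$, possibly empty, lies on tori with two essential sutures, which it meets transversely and minimally, and $t$ is the trivialization on these tori given by the direction of the sutures. For the boundary terms see \cite[Lemma 3.9 and the proof of Theorem 8.4]{Ju08}.

Let $\K$ be the algebraic closure of $\F$. Assign a \emph{weight} in $\K^\times$ to each region of a Heegaard diagram, and count each domain with the product of the weights of its regions, taken with multiplicity. The resulting homology $SFH(M,\gamma;\xi)$ depends only on the induced character $\xi\colon H_2(M)\to\K^\times$, and every character occurs. The characters form an algebraic torus, and $\dim SFH_S(M,\gamma;\xi)$ is upper semicontinuous in $\xi$. So it takes its minimum $r_S(M,\gamma)$ on a dense open set of \emph{generic} characters. We put $r=r_\emptyset$.

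We use three standard facts, valid for balanced $(M,\gamma)$.
\begin{enumerate}
\item[(F1)] If $M$ contains a sphere on which $\xi\neq1$, then $SFH(M,\gamma;\xi)=0$. If $\xi$ is trivial on the new sphere of $M(1)$, then $SFH_F(M(1);\xi)\cong SFH_F(M;\xi)^{\oplus2}$ for every closed surface $F$. In both cases the complex has a tensor factor $\K\to\K$ with differential $1+\xi(S^2)$; see \cite[Section 9]{Ju06} and \cite{Ni}.
\item[(F2)] If $F$ is a closed connected surface of genus $g\geq1$ and $SFH(M,\gamma,\s;\xi)\ne0$, then $|\langle c_1(\s),[F]\rangle|\le 2g-2$. This is the adjunction inequality \cite[Theorem 7.1]{OS1}. Its proof constructs a diagram near $F$ with no generators violating the bound, so it applies to sutured manifolds and to any coefficients.
\item[(F3)] Interchanging $R_+$ and $R_-$ does not change $r$. Indeed, it replaces $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ by $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha)$, which has the same complex.
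\end{enumerate}

Our starting point is the following form of Juh\'asz's theorem.

\begin{thm}[{\cite[Theorem 1.3]{Ju08}, \cite[Section 5]{Ju10}}]\label{thm:J}
Let $(M,\gamma)$ be balanced and $S$ nice. There is an isomorphism $SFH(M',\gamma')\to SFH_S(M,\gamma)$. It sends the summand of $\s'$ into the summand of the $\mathrm{Spin}^c$ structure obtained by regluing a vector field for $\s'$ along $S$. The same holds for coefficients twisted by $\xi$ and by its restriction to $M'$.
\end{thm}

The isomorphism comes from a bijection of generators and domains, so weights can be pulled back along it. The twisted version is also proved in \cite{Ma,AL24}.

\section{Open surfaces}

In this section the coefficients are either $\Z$, or $\K$ twisted by any character. The first lemma extends a phenomenon familiar from solid tori \cite{HKM,Ju10}.

\begin{lem}\label{lem:double}
Let $(M,\gamma)$ be balanced, let $c\subset R(\gamma)$ be essential, and let $S$ be a possibly empty decomposing surface disjoint from $c$. Then
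$$SFH_S(M,\gamma+c)\cong SFH_S(M,\gamma)^{\oplus2}.$$
\end{lem}

\begin{proof}
By symmetry assume $c\subset R_+=R_+(\gamma)$. We may assume that $(M,\gamma)$ has a $\mathrm{Spin}^c$ structure, as otherwise both sides vanish. Take a thin collar $N=R_+\times I$ in which $S$ is vertical, and let $H$ be its inner boundary. Then $\partial H\subset\gamma$, so $H$ is nice. It decomposes $(M,\gamma+c)$ into a copy of $(M,\gamma)$ and the product $N$ with $c$ added on top.

A diagram for this second piece has $\Sigma=R_+\#A$, where $A$ is an annulus and the connected sum is made at a point of $c$ and a point of the core of $A$. The only $\alpha$-curve is the neck, and the only $\beta$-curve is the connected sum of $c$ and the core. There are two generators. A region avoids $\partial\Sigma$ only if $c$ bounds a subsurface of $R_+$, necessarily of genus $h\ge1$. That region has Maslov index $1-2h$. So the differential vanishes. Both generators are represented by vector fields that are vertical outside $N(c)\times I$.

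Each component of $H$ is null-homologous in $(M,\partial M)$, so the numbers $k_{H_i}$ are constant on $\mathrm{Spin}^c(M,\gamma+c)$. They vanish on a reglued vector field. Hence every $\mathrm{Spin}^c$ structure is outer for $H$, and Theorem~\ref{thm:J} gives $SFH(M,\gamma+c)\cong SFH(M,\gamma)^{\oplus2}$. The two vector fields on $N$ are tangent to $S\cap N$, so regluing preserves each $k_{S_i}$.
\end{proof}

\begin{cor}\label{cor:indep}
Let $(M,\gamma+C)$ be balanced, where $C$ has one curve on each bare component. Then $SFH(M,\gamma+C)$ does not depend on the curves chosen on components of genus at least two.
\end{cor}

\begin{proof}
Suppose that $c\in C$ is replaced by a disjoint essential curve $c'$. Adding both curves gives two copies of either group, by Lemma~\ref{lem:double}. Finitely generated abelian groups $G,G'$ with $G^{\oplus2}\cong G'^{\oplus2}$ are isomorphic. Finally, the curve graph of a closed surface of genus at least two is connected.
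\end{proof}

\begin{prop}\label{prop:open}
Let $(M,\gamma)$ be balanced, let $S$ be an open decomposing surface, and let $F$ be a possibly empty closed surface disjoint from $S$. Let $C$ consist of one curve parallel to a component of $\partial S$ on each bare component of $\partial M'$. Then
$$SFH_F(M',\gamma'+C)\cong SFH_{S\cup F}(M,\gamma)^{\oplus 2^{|C|}}.$$
\end{prop}

\begin{proof}
Let $C_0$ consist of two parallel copies of each closed component of $S\cap R(\gamma)$, one on either side. Each bare component of $\partial M'$ contains a curve of $C_0$, and we may take $C\subset C_0$. The curves of $C_0$ are essential in $R(\gamma)$, and in $R(\gamma')$ by Lemma~\ref{lem:ess}.

Every closed component of $S\cap R(\gamma+C_0)$ is the core of an annular component of $R(\gamma+C_0)$ that contains no other part of $\partial S$. So $S$ is nice in $(M,\gamma+C_0)$, and Theorem~\ref{thm:J} gives
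$$SFH_F(M',\gamma'+C_0)\cong SFH_{S\cup F}(M,\gamma+C_0).$$
By Lemma~\ref{lem:double}, the left side consists of $2^{|C_0|-|C|}$ copies of $SFH_F(M',\gamma'+C)$. The right side consists of $2^{|C_0|}$ copies of $SFH_{S\cup F}(M,\gamma)$. Cancel the common multiplicity.
\end{proof}

\section{Bordered invariants and immersed curves}

We use Zarev's bordered sutured theory \cite{Za09}. Let $X$ be a sutured manifold with $k\geq1$ bare boundary components. Parametrize the complement of a disk in each of them, and put one arc of suture in each disk. This gives a bordered sutured manifold, with type D structure $D(X)$. We write $D'(X)$ for the structure of its orientation reversal.

Suppose that $X$ is connected, has exactly one bare component $T$, and has other boundary too. Then we can instead drill a tunnel from the disk in $T$ to a suture, and run two sutures along the tunnel. We denote the resulting structure by $D^\tau(X)$.

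Put $[D_1,D_2]=\dim H_*\Mor(D_1,D_2)$. The pairing theorem for morphism complexes \cite{LOT2,Za10}, as stated in \cite[Section 2]{AL19}, gives
\begin{equation}\label{eq:pair}
\begin{aligned}
{[D'(Z),D(X)]}&=\dim SFH((Z\cup X)(k)),\\
[D'(Z),D^\tau(X)]&=\dim SFH(Z\cup X).
\end{aligned}
\end{equation}
In the first case the $k$ pairs of disks form $k$ spheres. In the second the tunnel has a dead end, and can be pushed back into the boundary. One may also pair along some of the bordered components only.

For nice diagrams the pairing theorem identifies generators and domains, so it holds with weights; compare \cite[Section 4]{AL24}. If $F$ is a closed surface inside one of the pieces, the structure of that piece splits according to $\langle c_1,[F]\rangle$, compatibly with \eqref{eq:pair}. Solid tori will always carry trivial weights. This is no loss, because they have no provincial periodic domains, so any character of a Dehn filling comes from weights on the other piece.

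Let $T$ be a torus, parametrized by slopes $\mu$ and $\lambda$. Let $\A$ be the torus algebra over $\K$, and let $P$ be $T$ minus a disk. For each slope $u$ let $L_u$ be the simple closed curve, and $\ell_u$ the simple proper arc, of that slope in $P$. We write $i(\cdot,\cdot)$ for geometric intersection number, where the ends of arcs may slide along $\partial P$. An arc is \emph{essential} if it is not homotopic into $\partial P$. A closed curve is \emph{peripheral} if it is homotopic to $\partial P$.

\begin{thm}\label{thm:curves}
Every finite type D structure over $\A$ is homotopy equivalent to a direct sum, unique up to isomorphism, of structures associated with homotopically non-trivial arcs in $P$ and with primitive closed curves in $P$ carrying local systems. The generators of this model correspond to the crossings with $\ell_\mu\cup\ell_\lambda$ in minimal position. If $Y_1$ is a closed curve with local system $V_1$, and $Y_2$ is an arc or a closed curve with local system $V_2$, then
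$$[Y_1,Y_2]=\rk V_1\cdot\rk V_2\cdot i(Y_1,Y_2)+2\dim\Hom(V_1,V_2).$$
Here arcs have rank one, and the last term is present only if the underlying curves coincide.
\end{thm}

In the graded setting the classification is due to Haiden, Katzarkov and Kontsevich \cite{HKK}. For closed curves over $\F$ the theorem is in \cite{HRW}. For the ungraded form with arcs, over an algebraically closed field, see \cite{Ch} and also \cite{Wi}. We count intersections with multiplicity given by the ranks, and we write $a(D)$ for the number of essential arcs of $D$. We need four further facts.

\begin{enumerate}
\item[(C1)] The structure of a solid torus with meridian $u$ is $L_u$, with trivial local system \cite{HRW}.
\item[(C2)] For $u\in\{\mu,\lambda\}$, the curves of $D(X)$ cross $\ell_u$ exactly $\dim SFH(X,\gamma+u)$ times. Indeed, the provincial differential in one idempotent computes this group \cite{Za09}.
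\item[(C3)] Rescaling the generators $\rho_1,\rho_2,\rho_3$ of $\A$ amounts to changing the weights along the bordered boundary. It preserves the curves, and multiplies their monodromies by an arbitrary character of $H_1(T)$.
\item[(C4)] If $\partial E=T$, then $D(E)$ has no arcs for generic weights.
\end{enumerate}

To prove (C4), take the right $\A$-module with basis $e_0,\dots,e_3$, in which $e_{j-1}\rho_j=e_j$ and the other products with $\rho_1,\rho_2,\rho_3$ vanish. In its tensor product with a curve, each generator contributes two basis elements and each arrow cancels two. So the dimension of the homology is the number of ends of arcs. This number is therefore upper semicontinuous in the weights. It is zero for trivial weights by \cite[Theorems 1.4 and 1.5]{HRW}.

Consider $T\times I$, bordered along one end and with two sutures of slope $\lambda$ on the other. Let $B_t$ be its type D structure for weights with $\xi(T)=t$, and put $B=B_1$. The orientation reversal of this piece has the same form, so $B_t$ can be used in either slot of \eqref{eq:pair}. By (C2), $B_t$ crosses $\ell_\mu$ four times, since the complement of the Hopf link has four generators in distinct $\mathrm{Spin}^c$ structures.

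\begin{lem}\label{lem:Bt}
For any $D$ we have $[B_t,D]=4a(D)$ for all but finitely many $t$.
\end{lem}

\begin{proof}
By \eqref{eq:pair} and (F1), we have $[B_s,B_t]=0$ unless $s=t^{\pm1}$, and $[L_u,B_t]=0$ for all $u$ if $t\neq1$. By the first statement, a given arc occurs in $B_t$ for at most two values of $t$. The same holds for a given eigenvalue of the local system on the peripheral curve. The number of generators is bounded, so only finitely many arcs can occur at all.

Thus for almost all $t$ the structure $B_t$ consists of closed curves. They are disjoint from $L_\mu$ and $L_\lambda$, and hence peripheral. The peripheral curve crosses $\ell_\mu$ twice, so its local system has rank two. For almost all $t$ its eigenvalues differ from those on the peripheral curve of $D$. The peripheral curve meets each essential arc twice and misses every other curve. Now apply Theorem~\ref{thm:curves}.
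\end{proof}

\begin{lem}\label{lem:B}
For any $D$ we have $[B,D]\le4[L_\mu,D]+4[L_\lambda,D]$.
\end{lem}

\begin{proof}
We first describe $B$. It has no essential arcs, by Lemma~\ref{lem:Bt} and the vanishing of $[B_t,B]$ for $t\ne1$. All periodic domains of the collar are provincial, so the rescalings in (C3) do not change $B$. A finite set of eigenvalues cannot be invariant under $\K^\times$, so every closed curve of $B$ is null-homologous.

Pairing with solid tori gives $[L_\lambda,B]=0$ and $[L_\mu,B]=2$. So $B$ contains a non-peripheral closed curve $\beta$, and $\beta$ is disjoint from $L_\lambda$. Write $x,y\in\pi_1(P)$ for the classes of $L_\lambda,L_\mu$. Then $\beta$ is a cyclically reduced word in $x$ and $x'=yxy^{-1}$, with total exponent zero. Its length is its number of crossings with $\ell_\mu$. Such a word of length two is peripheral, so the length is four.

Hence $\beta$ has rank one, and any other curve of $B$ is a word in $y$ alone. Such a word gives an essential arc or a homologically non-trivial closed curve. So $B=\beta$. As a word in $x$ and $y$, it has four letters $x^{\pm1}$ and at most four letters $y^{\pm1}$.

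We may assume that $D$ is a single curve $Y$ of rank $n$. Since $\beta$ can be homotoped into $L_\mu\cup L_\lambda$, running over each at most four times, we have $i(\beta,Y)\le4i(L_\mu,Y)+4i(L_\lambda,Y)$. This proves the lemma unless the underlying curve of $Y$ is $\beta$. In that case $[L_\mu,Y]=2n$ and $[B,Y]\le n[B,B]$. By \eqref{eq:pair} and (F1), $[B,B]$ is twice the rank of $T\times I$ with sutures of slope $\lambda$ on both ends. By (C2) that rank is the number of letters $y^{\pm1}$. So $[B,Y]\le8n$.
\end{proof}

\section{Closed surfaces}

Let $S\subset M$ be closed and connected, and let $c\subset S$ be a non-separating curve with surface framing $\lambda$ and meridian $\mu$. We use the following notation.
\begin{itemize}
\item $M_c$ is the exterior of $c$, and $M_\lambda$ is the result of $\lambda$-surgery on $c$.
\item $S^+\subset M_c$ is a parallel copy of $S$.
\item $c_\pm$ are the copies of $c$ on the two new boundary components of $M'$.
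\end{itemize}

\begin{lem}\label{lem:drill}
Let $M$ be balanced or closed and connected, and let $F$ be a closed surface disjoint from $S$. For any coefficients,
$$SFH_F(M',\gamma'+c_++c_-)\cong SFH_{S^+\cup F}(M_c,\gamma+\lambda).$$
If $S$ has genus at least two and $M$ is balanced, then $SFH_{S^+}(M_\lambda,\gamma)=0$.
\end{lem}

\begin{proof}
Let $S_c=S\cap M_c$. Place one of its two boundary curves in the new annulus of $R_+$ and the other in the new annulus of $R_-$. Then $S_c$ is nice, and it decomposes $(M_c,\gamma+\lambda)$ into $(M',\gamma'+c_++c_-)$. The surfaces $S_c$ and $S^+$ are homologous relative to the boundary, and have the same Euler characteristic. By \eqref{eq:outer} they have the same outer $\mathrm{Spin}^c$ structures. So Theorem~\ref{thm:J} gives the first claim.

In $M_\lambda$ the surface $S^+$ is homologous to the result of capping off $S_c$, which has smaller genus. So (F2) gives the second claim.
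\end{proof}

\begin{prop}\label{prop:closed}
Let $(M,\gamma)$ be balanced and let $S$ have genus at least two. Then, over $\F$,
$$SFH_F(M',\gamma'+c_++c_-)\cong SFH_{S\cup F}(M,\gamma)^{\oplus4}.$$
\end{prop}

\begin{proof}
All weights in this proof are trivial, and we extend scalars to $\K$. Regard $(S\times[-1,1])\setminus N(c\times\{0\})$ as bordered along all three boundary components. It gives a type D structure $W$ over $\B\otimes\A$, where $\B$ is the algebra of the two copies of $S$. Let $W^o$ be the summand on which $\langle c_1,[S^+]\rangle=\chi(S)$. Put
$$J=\Mor_\A(L_\mu,W),\qquad J^o=\Mor_\A(L_\mu,W^o).$$
Then $J$ is the structure of $(S\times[-1,1])(1)$, and $J^o$ is a summand of it. Let $X$ be the summand of $D'(M')$ that is outer for $F$. Define type D structures over $\A$ by
$$D_0=\Mor_\B(J,W^o),\qquad D_1=\Mor_\B(X,J)\otimes D_0,\qquad D_2=\Mor_\B(X,W^o).$$

By \eqref{eq:pair}, (F1) and Lemma~\ref{lem:drill}, we have $[L_\lambda,D_j]=0$ for $j=0,1,2$, and
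\begin{align*}
[L_\mu,D_2]&=8\dim SFH_{S\cup F}(M,\gamma),\\
[B,D_2]&=8\dim SFH_F(M',\gamma'+c_++c_-).
\end{align*}
Lemma~\ref{lem:B} gives $[B,D_2]\le4[L_\mu,D_2]$. It remains to prove the opposite inequality.

We first prove it for $D_0$, which belongs to the manifold $(S\times S^1)(4)$. The outer part of $HF^+(S\times S^1)$ is $\Z$ by \cite[Theorem 9.3]{OS2}. So the outer part of $\widehat{HF}$ has rank two, and $[L_\mu,D_0]=16$. By Lemma~\ref{lem:drill},
$$[B,D_0]=16\dim SFH(S\times I,c_++c_-).$$
Decompose $(S\times I,c_++c_-)$ along a vertical annulus parallel to $c\times I$. The result is a product sutured manifold with two curves added, which has rank four by Lemma~\ref{lem:double}. By Proposition~\ref{prop:open}, $[B,D_0]\ge64=4[L_\mu,D_0]$. Since $D_1$ is homotopy equivalent to a sum of copies of $D_0$, also $[B,D_1]\ge4[L_\mu,D_1]$.

Composition of morphisms defines a map $D_1\to D_2$. Applying $\Mor_\A(L_\mu,-)$ turns it into the composition map
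$$\Mor_\B(X,J)\otimes\Mor_\B(J,J^o)\longrightarrow\Mor_\B(X,J^o).$$
This is onto on homology, because $J^o$ is a summand of $J$. So the cone $D_3$ of $D_1\to D_2$ satisfies
$$[L_\mu,D_3]=[L_\mu,D_1]-[L_\mu,D_2],\qquad[L_\lambda,D_3]=0.$$
Applying Lemma~\ref{lem:B} to $D_3$ gives
$$4[L_\mu,D_1]\le[B,D_1]\le[B,D_2]+[B,D_3]\le[B,D_2]+4[L_\mu,D_1]-4[L_\mu,D_2].$$
Thus $[B,D_2]\ge4[L_\mu,D_2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Apply Proposition~\ref{prop:open} to the open components of $S$, with $F$ the union of the closed ones. Then apply Proposition~\ref{prop:closed} to the closed components one at a time, with $F$ the union of those not yet cut. Each closed component creates two bare components and contributes a factor of four. This proves the formula for one choice of $C$, and Corollary~\ref{cor:indep} gives it for all. If $(M',\gamma')$ is balanced, then $b=0$ and $S$ is open.
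\end{proof}

\section{Tori and the monotonicity of $\rho$}

Call a connected sutured manifold a \emph{knot manifold} if its boundary is a single bare torus. The definition of $\rho$ and Lemma~\ref{lem:double} give
\begin{equation}\label{eq:half}
\rho(M,\gamma)\le\tfrac12\rho(M,\gamma+c)
\end{equation}
for every essential curve $c\subset R(\gamma)$.

\begin{lem}\label{lem:slope}
Let $(X,\gamma)$ be connected, with $\chi(R_+(\gamma))=\chi(R_-(\gamma))$. Suppose that its only bare component is a torus $T\neq\partial X$. Then for every slope $u$ on $T$ and every parametrization of $T$,
$$r(X,\gamma+u)=4\min a(D^\tau(X)),$$
where the minimum is over all weights. Consequently the minimum in Definition~\ref{def:rho} is attained by every $C$, except possibly for knot manifolds.
\end{lem}

\begin{proof}
As $t$ and the weights vary, $[B_t,D^\tau(X)]$ runs through the numbers $\dim SFH(X,\gamma+\lambda;\xi)$ for all $\xi$. For fixed weights, its minimum over $t$ is $4a(D^\tau(X))$, by semicontinuity and Lemma~\ref{lem:Bt}. This proves the formula for $u=\lambda$. The same argument applies to $u=\mu$. So slopes at distance one give the same value of $r$, and the Farey graph is connected. For the last claim, change the curves of $C$ one at a time, using Corollary~\ref{cor:indep} on components of higher genus.
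\end{proof}

\begin{lem}\label{lem:arc}
Let $\partial E=T$, and choose weights such that $\Gamma=D'(E)$ has no arcs. Then $[\Gamma,Y]\ge2\rho(E)$ for every essential arc $Y$.
\end{lem}

\begin{proof}
Let $\Lambda_u=D^\tau(T\times I)$, where the far end has two sutures of slope $u$. We claim that for a suitable tunnel $\Lambda_u$ is a single arc, homotopic to $\ell_u$ with free ends.

When $u$ is one of the parametrizing slopes, this piece has a genus one diagram with a single generator. A change of parametrization acts by an invertible bimodule \cite{LOT1}, so $\Lambda_u$ is indecomposable for all $u$. By Lemma~\ref{lem:slope} and the Hopf link, $a(\Lambda_u)=1$. Pairing with solid tori shows that this arc misses $L_u$, and meets $L_v$ once for a slope $v$ at distance one from $u$. The complement of $L_u\cup L_v$ in $P$ is an annulus, so the claim follows. Therefore
$$i(\Gamma,\ell_u)=[\Gamma,\Lambda_u]\ge r(E,u)\ge2\rho(E).$$

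Now put $Y$ in minimal position with $\Gamma$. At a self-crossing write $Y=pqw$, where $q$ is a loop. The two resolutions $pw$ and $pq^{-1}w$ have fewer self-crossings, and no more crossings with $\Gamma$. Since
$$pqw\simeq(pw)(pq^{-1}w)^{-1}(pw),$$
one of them is essential. Repeating this, we arrive at some $\ell_u$. So $[\Gamma,Y]=i(\Gamma,Y)\ge i(\Gamma,\ell_u)$.
\end{proof}

\begin{prop}\label{prop:null}
Let $(M,\gamma)$ be connected and balanced, and suppose that $M=X\cup_TE$, where $\partial E=T$ is a torus. Then $r(M,\gamma)\ge\rho(X,\gamma)\rho(E)$.
\end{prop}

\begin{proof}
Choose weights on both pieces that give a generic character of $M$, and for which $D'(E)$ has no arcs. This is possible by (C4). By Lemma~\ref{lem:slope}, $D^\tau(X)$ contains at least $\frac12\rho(X,\gamma)$ essential arcs. By Lemma~\ref{lem:arc}, each of them contributes at least $2\rho(E)$ to $[D'(E),D^\tau(X)]=r(M,\gamma)$.
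\end{proof}

In a closed manifold there is no suture to tunnel to, and we need a different argument.

\begin{lem}\label{lem:lattice}
Let $Y=E_1\cup_TE_2$ be closed. There is a slope $c$ on $T$ whose Dehn fillings satisfy $\rho(E_1(c))\,\rho(E_2(c))\le\rho(Y)$.
\end{lem}

\begin{proof}
Choose weights giving a generic character of $Y$, such that $\Gamma_1=D'(E_1)$ and $\Gamma_2=D(E_2)$ have no arcs. Replace each curve of rank $n$ by $n$ parallel copies, and put the two families in minimal position. We obtain Eulerian graphs $G_1,G_2\subset T$ with $|G_1\cap G_2|\le\rho(Y)$.

For $c\in H_1(T)$, let $\nu_i(c)$ be the least number of crossings of $G_i$ with a closed curve in the class $c$ that avoids the vertices. If $c$ is primitive, resolving self-crossings shows that the minimum is attained by a simple curve, and this curve is isotopic in $P$ to $L_c$. By (C3) we can rescale so that the last term in Theorem~\ref{thm:curves} vanishes for the pairing of $\Gamma_i$ with $L_c$. Hence $\rho(E_i(c))\le\nu_i(c)$.

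By a theorem of de Graaf and Schrijver \cite{GS}, the edges of an Eulerian graph on a surface can be partitioned into closed curves so that the minimal crossing number of the graph with any homotopy class is the sum of the minimal crossing numbers of these curves with it. Let $v_{ij}\in H_1(T)$ be the classes of the curves obtained from $G_i$. Then
$$\nu_i(c)=\sum_j|v_{ij}\cdot c|,\qquad Q:=\sum_{j,k}|v_{1j}\cdot v_{2k}|\le|G_1\cap G_2|.$$
It suffices to find a primitive $c$ with $\nu_1(c)\nu_2(c)\le Q$. If one of the seminorms $\nu_i$ is degenerate, then it vanishes on a primitive class.

Otherwise the Minkowski sums $Z_i=\sum_j[0,v_{ij}]$ have areas $A_i>0$. The polygon $Z=sZ_1+s^{-1}Z_2$ has area $s^2A_1+s^{-2}A_2+Q$, and the Brunn--Minkowski inequality gives $Q\ge2\sqrt{A_1A_2}$. Taking $s^4=A_2/A_1$, we see that $Z$ has area at most $2Q$.

The unit ball of $\nu=s\nu_1+s^{-1}\nu_2$ is polar to $Z-Z$, which has area at most $8Q$. By Mahler's inequality, the areas of a symmetric plane convex body and its polar have product at least $8$. So the unit ball has area at least $1/Q$. Minkowski's theorem now gives a primitive $c$ with $\nu(c)^2\le4Q$. Finally $4\nu_1(c)\nu_2(c)\le\nu(c)^2$.
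\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We may assume that $M$ is connected. Decompositions preserve $\chi(R_+)-\chi(R_-)$. If this number is non-zero then both sides vanish, so assume that it is zero. We can cut along the closed components of $S$ first, one at a time. So it suffices to treat closed connected surfaces and open surfaces.

\emph{Step 1: $S$ is closed and connected.} If $\partial M\neq\emptyset$, add a family $C$ attaining the minimum in Definition~\ref{def:rho}. By \eqref{eq:half} it suffices to treat $(M,\gamma+C)$. So we may assume that $M$ is balanced or closed. If $M$ is balanced and $S$ is a null-homologous torus, Proposition~\ref{prop:null} applies.

In the remaining cases choose $c\subset S$ as in Lemma~\ref{lem:drill}. That lemma gives
$$\rho(M',\gamma')\le\tfrac14r_{S^+}(M_c,\gamma+\lambda).$$
Choose generic weights on $D(M_c)$ among those that are trivial on the class of $\partial N(c)$. They induce generic characters of both $M$ and $M_\lambda$, and are trivial on the sphere that appears in \eqref{eq:pair}. Apply Lemma~\ref{lem:B} to the summand of $D(M_c)$ that is outer for $S^+$, and use (F1). We obtain
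$$\rho(M',\gamma')\le
\begin{cases}
r(M,\gamma)+r_{S^+}(M_\lambda,\gamma)&\text{if $M$ is balanced,}\\[2pt]
\frac12\rho(M)+\frac12r_{S^+}(M_\lambda(1))&\text{if $M$ is closed.}
\end{cases}$$
If $S$ has genus at least two, the last term vanishes by Lemma~\ref{lem:drill}. If $S$ is a torus with $[S]\ne0$, then $M_\lambda$ contains a homologically non-trivial sphere, and the last term vanishes by (F1).

The only case left is $M=E_1\cup_SE_2$ closed, with $S$ a torus. Then $M_\lambda=E_1(c)\#E_2(c)$. Choose $c$ by Lemma~\ref{lem:lattice}. By the K\"unneth formula the last term is at most $\frac12\rho(M)$.

\emph{Step 2: $S$ is open, and the minimum in Definition~\ref{def:rho} is attained by a family $C$ disjoint from $S$.} By \eqref{eq:half}, Lemma~\ref{lem:ess} and Proposition~\ref{prop:open},
$$2^{|C|}\rho(M',\gamma')\le\rho(M',\gamma'+C)\le r(M,\gamma+C)=2^{|C|}\rho(M,\gamma).$$
On a bare component that meets $S$ we can take a curve parallel to $\partial S$. So by Lemma~\ref{lem:slope} this step covers all open surfaces, unless $M$ is a knot manifold.

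\emph{Step 3: $S$ is open and $M$ is a knot manifold.} By symmetry let $\partial M=R_+$. Every component of $S$ has non-positive Euler characteristic. We use induction on $|\partial S|$.

First suppose that the curves of $\partial S$ are coherently oriented. Then $M'$ has no bare boundary component. Let $u$ be a slope attaining the minimum for $\rho(M)$. By Step 2 we may assume that $u$ is not the slope of $\partial S$. Make $\partial S$ meet the two sutures of slope $u$ minimally. Then $S$ and $-S$ are nice in $(M,u)$. They give $(M',\gamma')$ and the same manifold with $R_\pm$ interchanged.

The right side of \eqref{eq:outer} is negative, and is the same for $S$ and $-S$. So no $\mathrm{Spin}^c$ structure is outer for both. Theorem~\ref{thm:J} and (F3) now give
$$2\rho(M)=r(M,u)\ge2\rho(M',\gamma').$$

Otherwise there is an annulus $A\subset\partial M$ between two adjacent curves of $\partial S$ such that the orientations of $A$ and $S$ match along both curves. Push $S\cup A$ off $A$ into the interior. This gives a decomposing surface $S^*$ with fewer boundary components; let $M^*$ be the result of decomposing along it. Then $\rho(M^*)\le\rho(M)$. This follows by induction if $S^*$ is open. If $S^*$ has a closed component, it follows from Steps 1 and 2, since after cutting along that component the piece containing $\partial M$ is not a knot manifold.

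The region $A\times I$ between $A$ and $S^*$ is cut off from $M^*$ by two product annuli. Their boundary curves are essential. They lie in a component of $M^*$ that is not a knot manifold, because it has both $R_+$ and $R_-$ non-empty. Decomposing along them gives the disjoint union of $(M',\gamma')$ and the product $A\times I$. By Step 2, $\rho(M',\gamma')\le\rho(M^*)$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:seq}]
Theorem~\ref{thm:mono} gives $\rho(M_n,\gamma_n)\le\rho(M_0,\gamma_0)$. The left side is the untwisted rank, because $H_2(M_n)=0$. The right side is at most the untwisted rank, by semicontinuity.
\end{proof}

Applying Theorem~\ref{thm:formula} to $Y(1)$, and removing the puncture by (F1), gives a decomposition formula for closed manifolds.

\begin{cor}
Let $S$ be a closed connected surface of genus at least two in a closed connected oriented $3$-manifold $Y$. Let $Y'$ be the result of decomposing along $S$, and let $C$ consist of one essential curve on each of its two boundary components. Then, over $\F$,
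$$SFH(Y',C)\cong\bigoplus_{\langle c_1(\s),[S]\rangle=\chi(S)}\widehat{HF}(Y,\s)^{\oplus2}.$$
\end{cor}

\begin{cor}
Let $Y$ be obtained by gluing the exteriors $E_1,E_2$ of non-trivial knots $K_1,K_2\subset S^3$ by any orientation-reversing map. Then, over $\F$,
\begin{align*}
\dim\widehat{HF}(Y)&\ge\tfrac14\min_u\dim SFH(E_1,u)\cdot\min_u\dim SFH(E_2,u)\\
&\ge\dim\widehat{HFK}(K_1,g(K_1))\cdot\dim\widehat{HFK}(K_2,g(K_2)).
\end{align*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:mono} first to the torus, and then to minimal genus Seifert surfaces of the two knots. All the pieces have $H_2=0$. The last step gives the top terms of knot Floer homology by \cite[Theorem 1.5]{Ju08}.
\end{proof}

For the gluing that interchanges meridians and longitudes, Hedden and Levine \cite{HL} proved the bound by the top terms with an additional factor of two.

The inequality in Theorem~\ref{thm:mono} can be an equality for a null-homologous torus. Take a knot manifold $E$ with sutures of a minimizing slope $u$, and cut along a boundary-parallel torus. The two pieces have $\rho=\frac12r(E,u)$ and $\rho=2$.

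\begin{qn}\label{qn}
Does Theorem~\ref{thm:formula} hold over $\Z$ when $S$ has closed components? Does Corollary~\ref{cor:seq} hold without the assumption $H_2(M_n)=0$?
\end{qn}

\end{document}
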